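# Two short proofs of the enstrophy flux laws on the β-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cacchiò, Hannani and Staffilani stated two third-order laws for stationary solutions of the damped stochastic Navier–Stokes equations in a no-slip β-plane channel, assuming uniformly bounded mean enstrophy. We give a short, complete proof of their theorem that uses no Kármán–Howarth–Monin relation. The proof shows that the hypothesis forces the enstrophy input to vanish. We therefore also give a second, direct proof in the framework of the original argument, where the walls contribute no terms. It obtains both laws from one identity, with explicit errors and without any uniform bound on the enstrophy.

## 1. Introduction

### 1.1 The theorem

Let $\Omega=\mathbb T_L\times(a,b)$. Let $H$ and $V$ be the closures, in $L^2$ and $H^1$, of the smooth divergence-free fields compactly supported in $\Omega$. Consider

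$$
du+\big(u\cdot\nabla u+fu^\perp+\nabla p\big)\,dt=(\nu\Delta-\alpha)u\,dt+\sum_j g_j\,dB_j,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0. \tag{1}
$$

Here $f=f_0+\beta x_2$, $u^\perp=(-u_2,u_1)$, $g_j\in V$, and the $B_j$ are independent Brownian motions. A solution is an adapted process with paths in $C(\mathbb R_+;H)\cap L^2_{\rm loc}(\mathbb R_+;V)$ that satisfies (1) in $V'$.

Extend all fields by zero to $X=\mathbb T_L\times\mathbb R$, and write

$$
\langle h\rangle=\frac1{|\Omega|}\int_X h\,dx,\qquad \|h\|^2=\langle|h|^2\rangle,\qquad \delta_yh=h(\cdot+y)-h .
$$

Put $\omega=\operatorname{curl}u$ and $\gamma_j=\operatorname{curl}g_j$. The input rates

$$
\varepsilon=\tfrac12\sum_j\|g_j\|^2,\qquad \eta=\tfrac12\sum_j\|\gamma_j\|^2
$$

are assumed finite. For a stationary solution and $\theta\in\{u,\omega\}$, set

$$
Z=\mathbb E\|\omega\|^2,\qquad 
S_\theta(l)=\mathbb E\,\frac1{2\pi|\Omega|}\int_{|n|=1}\int_\Omega|\delta_{ln}\theta|^2\,\delta_{ln}u\cdot n\;dx\,dn .
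$$

As in [4], the channel depends on $\alpha$, the noise does not depend on $\nu$, and $\eta$ is a fixed constant.

**Theorem 1** ([4, Theorem 2.1]). *Suppose that $L,b,-a\to\infty$ as $\alpha\to0$. For each $\nu,\alpha\in(0,1)$ let $u$ be a stationary solution of (1), and assume that $Z\le c$ uniformly in $\nu$ and $\alpha$. If $l_\nu\to0$ and $\nu^{1/2}/l_\nu\to0$, then*

$$
\begin{aligned}
&\lim_{l_I\to0}\ \limsup_{\nu,\alpha\to0}\ \sup_{l\in[l_\nu,l_I]}\Big|\frac{S_\omega(l)}{l}+2\eta\Big|=0,\\
&\lim_{l_I\to0}\ \limsup_{\nu,\alpha\to0}\ \sup_{l\in[l_\nu,l_I]}\Big|\frac{S_u(l)}{l^3}-\frac\eta4\Big|=0 .
\end{aligned}\tag{2}
$$

### 1.2 Previous proofs

Bedrossian, Coti Zelati, Punshon-Smith and Weber [2] proved these laws on the torus without rotation. Their hypothesis is *weak anomalous dissipation*, which for linear drag reads

$$
\lim_{\nu\to0}\sup_\alpha\nu Z=0,\qquad \lim_{\alpha\to0}\sup_\nu\alpha Z=0. \tag{3}
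$$

Dudley [10] gave necessary and sufficient conditions on the torus without drag or rotation.

The proof in [4] follows [2] and uses regularity results from [6]. It derives two Kármán–Howarth–Monin (KHM) relations, a tensor one for $u$ and a scalar one for $\omega$, and then estimates eight terms. Two of these terms have size $\varepsilon/l^2$ and must cancel. The two Coriolis terms are Taylor expanded.

The simplest proof I know of is in the sequel [5]. It shows that the angular averages of the Coriolis terms vanish identically, and it relaxes the hypothesis to weak anomalous dissipation. It keeps the rest of the KHM scheme.

The argument in [4] rests on the premise that the zero extension of $u$ keeps its regularity and solves the equation on all of $X$ [4, §3.1 and Remark 3.1]. This omits the wall stress, and it fails in general (Example A below). A complete proof of Theorem 1 has to deal with the walls.

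### 1.3 What is new

**A complete proof, walls included (§3).** Theorem 1 follows in three lines from the next statement.

**Theorem 2.** *Fix $\alpha>0$, the channel and the noise. Then any stationary solutions of (1) satisfy*
$$\liminf_{\nu\to0}\alpha Z\ge\eta .$$

The proof applies the one-dimensional Itô formula at an interior point and takes three limits. It needs no two-point relation, pressure, $H^2$ regularity, viscous enstrophy balance or Taylor expansion.

The strategy is that of Constantin and Ramos [8], who treated deterministic forcing on $\mathbb R^2$ using DiPerna–Lions renormalization [9]. Bessaih and Ferrario [3] treated the periodic stochastic case without rotation. The new points here are the no-slip walls, the Coriolis term and the application to Theorem 1.

This proof shows that Theorem 1 holds for a degenerate reason: **its hypothesis can be met only when $\eta=0$.** The same is true of (3) for equation (1). The second proof makes no use of this degeneracy.

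**A direct proof, with explicit errors (§4).** Write $u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$. Then $fu^\perp=(0,\beta\psi)-\nabla(f\psi)$, so after a change of pressure the equation becomes

$$
du+\big(u\cdot\nabla u+(0,\beta\psi)+\nabla p\big)\,dt=(\nu\Delta-\alpha)u\,dt+\sum_jg_j\,dB_j. \tag{4}
$$

Call a stationary solution *wall-free* if (4) holds on all of $X$ and $\mathbb E\|u\|_{H^2(X)}^2<\infty$. We allow two cases:

* $X$ is the cylinder and $u$ vanishes outside $\Omega$. This is the premise of [4].
* $X$ is the torus obtained by identifying the two walls, and $u,\psi,g_j$ are periodic with mean zero. This is the periodic β-plane of [1].

For wall-free solutions the $x$-integral in $S_\theta$ is taken over $X$, as it is in the KHM relation of [4]. Define

$$
m(l)=\sup_{|y|\le l}\sum_j\|\delta_y\gamma_j\|^2 .
$$

**Theorem 3.** *Every wall-free stationary solution satisfies, for all $\nu,\alpha,l>0$ and all $\beta$,*

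$$
\Big|\frac{S_\omega(l)}l+2\eta\Big|\le\frac{m(l)}2+2\alpha Z+\frac{4\sqrt{\eta\nu Z}}l,
\qquad
0\le\frac\eta4-\frac{S_u(l)}{l^3}\le\frac{m(l)}8+\frac{\alpha Z}4+\frac{4\nu Z}{l^2}.
$$

For each fixed noise, $m(l)\to0$ as $l\to0$. Suppose this convergence is uniform in $\alpha$, which is less than the Taylor expansions of the noise in [2, 4] require. Then Theorem 3 gives (2) at once when $Z\le c$. It also gives (2) along any sequence of parameters with $\alpha Z\to0$ and $\nu Z/l_\nu^2\to0$, a regime that Theorem 2 does not exclude.

The proof balances $\|\delta_y\theta\|^2$ instead of a correlation tensor. This viewpoint is classical in the physics literature; see [11]. One identity then covers both laws, and the singular terms $\varepsilon/l^2$ never appear. The Coriolis cancellation of [5] takes one line and holds for each $y$, before any angular average.

Sections 3 and 4 are independent of each other. Neither uses a result from [2, 4, 5, 6].

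## 2. Preliminaries

A divergence-free field $v\in H^1(X)$ satisfies

$$
\|\nabla v\|=\|\operatorname{curl}v\|,\qquad \|\delta_yv\|\le\|y\cdot\nabla v\|,\qquad\langle v_2\operatorname{curl}v\rangle=0. \tag{5}
$$

The last identity holds because $v_2\operatorname{curl}v=\frac12\partial_1(v_2^2-v_1^2)-\partial_2(v_1v_2)$. In particular, (5) holds for $v\in V$.

We use the standard Itô formula for a squared norm [12]. Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Gelfand triple of Hilbert spaces. Let $dv=D\,dt+\sum h_j\,dB_j$, where $v(0)\in\mathcal H$, $\sum\|h_j\|_{\mathcal H}^2<\infty$, and almost surely $v\in L^2_{\rm loc}(\mathcal V)$ and $D\in L^2_{\rm loc}(\mathcal V')$. Then

$$
d\|v\|_{\mathcal H}^2=\Big(2(D,v)+\sum\|h_j\|_{\mathcal H}^2\Big)dt+2\sum(v,h_j)\,dB_j. \tag{6}
$$

**Lemma 4.** *Let $dY=A\,dt+dM$ be a real Itô process with $d[M]=Q\,dt$. Suppose that $(Y,A,Q)$ is integrable and that its law does not depend on time.*

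*(a) If $F\in C^2$ and $F',F''$ are bounded, then $\mathbb E\big[F'(Y)A+\frac12F''(Y)Q\big]=0$. In particular, $\mathbb EA=0$.*

*(b) If $Y\ge0$, $A\le2k-2\alpha Y$ and $Q\le8kY$ for a constant $k\ge 0$, then $\alpha\,\mathbb EY^{p+1}\le(2p+1)k\,\mathbb EY^p$ for $p=0,1,2,\dots$*

*Proof.* For (a), take expectations in Itô's formula for $F(Y_1)-F(Y_0)$. The stochastic integral is square integrable, so it has mean zero.

For (b), apply (a) with $F'=h^p$, where $h(s)=K\tanh(s/K)$. For $s\ge0$ we have $0\le h\le s$ and $0\le h'\le1$. Hence $2\alpha\,\mathbb E[Yh(Y)^p]\le(2+4p)k\,\mathbb EY^p$. Let $K\to\infty$ and use Fatou's lemma. ∎

Formula (6) applies to a solution of (1), because $\|u\otimes u\|\le C\|u\|\|u\|_{H^1}$. The transport and Coriolis terms do no work, so the drift of $\|u\|^2$ is $2\varepsilon-2\alpha\|u\|^2-2\nu\|\omega\|^2$. For a stationary solution with $Z<\infty$, Lemma 4(b) with $k=\varepsilon$ gives

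$$
\mathbb E\|u\|^2\le\varepsilon/\alpha,\qquad\mathbb E\|u\|^4\le3\varepsilon^2/\alpha^2. \tag{7}
$$

## 3. Proof of Theorems 2 and 1

**Proof of Theorem 2.** Suppose that $Z\le c$ along a sequence $\nu\to0$. We must show that $\eta\le\alpha c$. Constants may depend on $\alpha$, $\beta$, the channel and the noise.

*Step 1: Itô's formula at a point.* Let $\rho_r$ be a standard mollifier supported in $\{|y|<r\}$, with $r$ small. Put

$$
w=\rho_r*\omega,\qquad q_r=\tfrac12\sum_j(\rho_r*\gamma_j)^2,\qquad\Omega_r=\mathbb T_L\times(a+r,b-r).
$$

For $x\in\Omega_r$, the field $\nabla^\perp\rho_r(x-\cdot)$ belongs to $V$. Test (1) against it and use $\operatorname{curl}(fu^\perp)=\beta u_2$. At the point $x$ this gives

$$
dw=(\nu\Delta w-N_r)\,dt+\sum_j\rho_r*\gamma_j\,dB_j,
\qquad N_r=\rho_r*\big(\operatorname{curl}\operatorname{div}(u\otimes u)+\alpha\omega+\beta u_2\big).
$$

Fix $\lambda>0$ and let $F(s)=(1-\cos\lambda s)/\lambda^2$. The functions $F,F',F''$ are all bounded. For $u\in H$ define

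$$
G_r(u)=\frac1{|\Omega|}\int_{\Omega_r}\big(F''(w)\,q_r-F'(w)\,N_r\big)\,dx .
$$

Every derivative in $w$, $\Delta w$ and $N_r$ can be put on $\rho_r$. Hence $G_r$ is continuous on $H$, and $|G_r(u)|\le C_{r,\lambda}(1+\|u\|^2)$. Apply Lemma 4(a) to $w(x)$ and integrate over $x\in\Omega_r$ to get

$$
|\mathbb E\,G_r(u)|\le C_{r,\lambda}\,\nu\,\mathbb E\|u\|. \tag{8}
$$

*Step 2: $\nu\to0$.* We have $\mathbb E\|\nabla u\|^2\le c$, and $V$ embeds compactly in $H$. So the laws of $u(0)$ are tight in $H$, and a subsequence converges weakly to a law $\mu$. By lower semicontinuity, $\mu(V)=1$ and $\mathbb E_\mu\|\omega\|^2\le c$.

By (7), the variables $G_r(u)$ have second moments bounded uniformly in $\nu$, so they are uniformly integrable. Thus (8) gives

$$
\mathbb E_\mu G_r=0\qquad\text{for all small }r\text{ and all }\lambda>0 .
$$

*Step 3: $r\to0$.* Fix $u\in V$. Then $\operatorname{curl}\operatorname{div}(u\otimes u)=\operatorname{div}(u\omega)$, and

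$$
\rho_r*\operatorname{div}(u\omega)=u\cdot\nabla w+R_r,\qquad 
R_r=\int\nabla\rho_r(y)\cdot\delta_{-y}u\;\delta_{-y}\omega\,dy .
$$

To check this, expand the product and use $\operatorname{div}u=0$ and $\int\nabla\rho_r=0$. It is the commutator of [9], written with increments as in [7]. Since $\int|y||\nabla\rho_r|\,dy$ does not depend on $r$, (5) gives

$$
\langle|R_r|\rangle\le C\|\omega\|\sup_{|y|\le r}\|\delta_y\omega\|\longrightarrow0 .
$$

The term $F'(w)\,u\cdot\nabla w$ equals $\operatorname{div}(F(w)u)$. Because $u$ vanishes on the walls,

$$
\Big|\int_{\Omega_r}\operatorname{div}\big(F(w)u\big)\Big|\le\frac2{\lambda^2}\int_{\partial\Omega_r}|u_2|\le\frac2{\lambda^2}\int_{\Omega\setminus\Omega_r}|\partial_2u_2|\longrightarrow0 .
$$

So the nonlinear term drops out. In the remaining terms, $w\to\omega$ and $\rho_r*u_2\to u_2$ in $L^2$, while $q_r\to q=\frac12\sum\gamma_j^2$ in $L^1$. The same estimates give $|G_r(u)|\le C_\lambda(1+\|\omega\|^2)$, uniformly in $r$. Dominated convergence under $\mu$ therefore yields

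$$
\mathbb E_\mu\langle q\cos\lambda\omega\rangle=\mathbb E_\mu\Big\langle(\alpha\omega+\beta u_2)\,\frac{\sin\lambda\omega}\lambda\Big\rangle .
$$

*Step 4: $\lambda\to0$.* We have $|\sin\lambda\omega|/\lambda\le|\omega|$ and $\langle q\rangle=\eta$. By dominated convergence and (5),

$$
\eta=\alpha\,\mathbb E_\mu\|\omega\|^2+\beta\,\mathbb E_\mu\langle u_2\omega\rangle=\alpha\,\mathbb E_\mu\|\omega\|^2\le\alpha c. \qquad∎
$$

**Proof of Theorem 1.** By Theorem 2, $\eta\le\sup_\nu\alpha Z$ for every $\alpha$. The right side tends to $0$ with $\alpha$, so $\eta=0$. Since $g_j\in V$, (5) gives $g_j=0$ for all $j$, and then (7) gives $u=0$. Thus $S_u=S_\omega=0=\eta$, and (2) holds. ∎

The same proof works when the bound $Z\le c$ is replaced by the second condition in (3).

## 4. Proof of Theorem 3

Taking the curl of (4) gives

$$
d\omega+(u\cdot\nabla\omega+\beta u_2)\,dt=(\nu\Delta-\alpha)\omega\,dt+\sum_j\gamma_j\,dB_j .
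$$

By interpolation, $\|u\omega\|\le C\|u\|\|u\|_{H^2}$. So (6) applies to $\omega$, as well as to $u$ and to the increments of both. By (5), the drift of $\|\omega\|^2$ is $2\eta-2\alpha\|\omega\|^2-2\nu\|\nabla\omega\|^2$. Lemma 4 then shows that $\|\omega\|$ has moments of all orders and that

$$
\alpha Z+\nu\,\mathbb E\|\nabla\omega\|^2=\eta. \tag{9}
$$

The cubic terms below are bounded by $C\|u\|_{H^1}^{3/2}\|u\|_{H^2}^{3/2}\le C(\|\omega\|^6+\|u\|_{H^2}^2)$, uniformly in $y$. They are therefore integrable.

**One identity.** Let $(\theta,h_j)$ be either $(u,g_j)$ or $(\omega,\gamma_j)$. Write $\delta=\delta_y$ and $\theta'=\theta(\cdot+y)$. We have
$$\delta(u\cdot\nabla\theta)=\delta u\cdot\nabla\theta'+u\cdot\nabla\delta\theta,$$
and the last term is orthogonal to $\delta\theta$. Since $\operatorname{div}u=0$, it follows that

$$
2\big\langle\delta\theta\cdot\delta(u\cdot\nabla\theta)\big\rangle
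=2\big\langle\delta\theta\cdot(\delta u\cdot\nabla\theta')\big\rangle
=\operatorname{div}_y\big\langle|\delta\theta|^2\,\delta u\big\rangle .
$$

The pressure does no work on the divergence-free field $\delta u$. The Coriolis term does no work on either increment, because

$$
\langle\delta\psi\,\delta u_2\rangle=\tfrac12\langle\partial_1(\delta\psi)^2\rangle=0,\qquad\langle\delta u_2\,\delta\omega\rangle=0 .
$$

The second equality is (5) for $v=\delta u$. On the cylinder, $\psi$ is constant on each side of the channel, so $\delta\psi$ has compact support.

By (6), the drift of $\|\delta\theta\|^2$ is therefore

$$
-\operatorname{div}_y\big\langle|\delta\theta|^2\delta u\big\rangle+\sum_j\|\delta h_j\|^2-2\alpha\|\delta\theta\|^2-2\nu\|\nabla\delta\theta\|^2 .
$$

It has mean zero by Lemma 4(a). Let $\operatorname{Av}$ denote the average over the disc $|y|\le l$. The divergence theorem gives

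$$
\boxed{\ \frac{2S_\theta(l)}l=\operatorname{Av}\Big(\sum_j\|\delta h_j\|^2-2\alpha\,\mathbb E\|\delta\theta\|^2-2\nu\,\mathbb E\|\nabla\delta\theta\|^2\Big).\ } \tag{10}
$$

**The vorticity law.** Take $\theta=\omega$, expand the last two squares and use (9):

$$
\frac{2S_\omega(l)}l+4\eta=\operatorname{Av}\Big(\sum_j\|\delta\gamma_j\|^2+4\alpha\,\mathbb E\langle\omega\omega'\rangle+4\nu\,\mathbb E\langle\nabla\omega\cdot\nabla\omega'\rangle\Big).
$$

The first two terms are bounded in absolute value by $m(l)$ and $4\alpha Z$. For the third, the divergence theorem gives

$$
\operatorname{Av}\nabla\omega'=\frac1{\pi l}\int_{|n|=1}\omega(\cdot+ln)\,n\,dn,
$$

whose norm is at most $2\|\omega\|/l$. By Cauchy–Schwarz and (9), the third term is at most $8\sqrt{\eta\nu Z}/l$ in absolute value. Dividing by $2$ gives the first estimate.

**The velocity law.** Take $\theta=u$. Since $\operatorname{Av}(y\otimes y)=\frac{l^2}4\,\mathrm{Id}$, (5) gives

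$$
\operatorname{Av}\sum_j\|y\cdot\nabla g_j\|^2=\frac{\eta l^2}2,\qquad
\operatorname{Av}\mathbb E\|\delta u\|^2\le\frac{Zl^2}4,\qquad
\mathbb E\|\nabla\delta u\|^2\le4Z .
$$

The increment $\delta g_j$ is the mean over $s\in[0,1]$ of the translates $(y\cdot\nabla g_j)(\cdot+sy)$. The variance of these translates is

$$
\|y\cdot\nabla g_j\|^2-\|\delta g_j\|^2=\frac12\int_0^1\!\!\int_0^1\|y\cdot\nabla\delta_{(s-t)y}\,g_j\|^2\,ds\,dt .
$$

By (5), its sum over $j$ lies between $0$ and $\frac12|y|^2m(l)$. Inserting these facts in (10) gives

$$
0\le\frac{\eta l^2}2-\frac{2S_u(l)}l\le\frac{m(l)\,l^2}4+\frac{\alpha Zl^2}2+8\nu Z .
$$

Dividing by $2l^2$ gives the second estimate. ∎

## 5. Two examples on the scope of the statements

These examples are not used in the proofs. For a shear flow $u=(U(t,x_2),0)$, the nonlinear term vanishes and the Coriolis force is a gradient. Shear forcing therefore produces a centred Gaussian stationary solution of (1), and for it $S_u=S_\omega=0$.

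**Example A: the walls cannot be ignored.** Take $(a,b)=(0,\pi)$ and the single forcing field $g=(\sin x_2,0)$. Then $u=\xi g$, where $d\xi=-(\alpha+\nu)\xi\,dt+dB$. Here $\alpha Z=\alpha\eta/(\alpha+\nu)$, so Theorem 2 is sharp.

For the zero extension and $\theta=u$, the right side of (10) equals

$$
\frac\nu{\alpha+\nu}\operatorname{Av}\big(\|\delta g\|^2-\|\nabla\delta g\|^2\big).
$$

The first average is $O(l^2)$. The second is at least a constant times $l$, because $\nabla g$ jumps at the walls. So the right side of (10) is negative for small $l$, while the left side is zero.

For this flow, the energy balance makes (10) equivalent to the relation in [4, Lemma 3.2]. That relation is therefore missing a wall term. This is why Theorem 1 is proved by the argument of §3.

**Example B: both parameters must range freely in Theorem 1.** In [4] the bound on $Z$ is imposed for all $\nu$ and $\alpha$; see the suprema in [4, §1.4]. The statement becomes false if it is read along a single sequence of parameters.

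To see this, take $\nu=\alpha=1/N$ and $b-a=\pi\sqrt N$. Put $s_k=\sqrt2\,\big(\sin(k(x_2-a)/\sqrt N),\,0\big)$, and use the single forcing field

$$
g=\frac{\sqrt N\,s_1+s_N}{\sqrt{N+1}},\qquad N\ge2 .
$$

Then $\varepsilon=\eta=\frac12$, and

$$
Z=\frac1{2(N+1)}\Big(\frac1{\alpha+\nu/N}+\frac N{\alpha+\nu N}\Big)\le1,
$$

yet $S_u=S_\omega=0$.

A version along single sequences thus needs a further hypothesis, such as uniform decay of $m(l)$. Theorem 3 provides that version without walls. I do not claim it for no-slip walls.

## References

1. M. Al-Jaboori, D. Wirosoetisno, *Navier–Stokes equations on the β-plane*, arXiv:1009.4538.
2. J. Bedrossian, M. Coti Zelati, S. Punshon-Smith, F. Weber, *Sufficient conditions for dual cascade flux laws in the stochastic 2d Navier–Stokes equations*, Arch. Ration. Mech. Anal. 237 (2020); arXiv:1905.03299.
3. H. Bessaih, B. Ferrario, *Inviscid limit of stochastic damped 2D Navier–Stokes equations*, Nonlinearity 27 (2014), 1–15.
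4. Y. Cacchiò, A. Hannani, G. Staffilani, *On the effect of the Coriolis force on the enstrophy cascade*, arXiv:2504.01729.
5. Y. Cacchiò, A. Hannani, G. Staffilani, *Two-dimensional β-plane turbulence: dual cascade and zonal jets*, arXiv:2608.22021.
6. Y. Cacchiò, A. Hannani, G. Staffilani, *Well-posedness and regularity properties of 2d β-plane stochastic Navier–Stokes equations in a periodic channel*, arXiv:2305.03209.
7. P. Constantin, W. E, E. S. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994), 207–209.
8. P. Constantin, F. Ramos, *Inviscid limit for damped and driven incompressible Navier–Stokes equations in $\mathbb R^2$*, Comm. Math. Phys. 275 (2007), 529–551.
9. R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.
10. E. Dudley, *Necessary and sufficient conditions for Kolmogorov's flux laws on $\mathbb T^2$ and $\mathbb T^3$*, arXiv:2305.05717.
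11. R. J. Hill, *Exact second-order structure-function relationships*, J. Fluid Mech. 468 (2002), 317–326.
12. N. V. Krylov, B. L. Rozovskii, *Stochastic evolution equations*, J. Soviet Math. 16 (1981), 1233–1277.
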